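\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}

\title[Ext-vanishing for tempered GGP models]
{A short proof of Ext-vanishing for tempered Gan--Gross--Prasad models}
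\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R.~Chen's theorem, conjectured by D.~Prasad, that tempered representations have no higher Ext in the Gan--Gross--Prasad restriction problem. The proof is an explicit contracting homotopy on the Bruhat--Tits building, and temperedness serves only to make one series converge. As a byproduct, we obtain the same vanishing for every admissible representation whose matrix coefficients are integrable over a reductive subgroup.
\end{abstract}

\maketitle

\textit{Keywords}: Branching laws, Ext spaces, Bruhat--Tits buildings\\

\textit{2020 Mathematics subject classification}: 22E50, 20E42, 11F70

\section{The problem and the set up}

Fix a finite extension $F$ of $\Q_p$ and a field extension $E/F$ of degree $1$ or $2$. Consider a non degenerate Hermitian space $V$ over $E$ (a quadratic space if $E=F$), together with a non degenerate subspace $W$ of codimension one. The isometry group $H$ of $W$ sits inside the isometry group $G$ of $V$, acting trivially on $W^\perp$. The local Gan--Gross--Prasad conjecture describes $\Hom_H(\pi,\sigma)$ for irreducible representations $\pi$ of $G$ and $\sigma$ of $H$. Prasad proposed to study the derived functors of this Hom space as well, and conjectured in \cite[Conj. 7.1(2)]{Pra18} the following statement, which was proved by R.~Chen \cite{Che23}.

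\begin{Thm}\label{T:Main}
Let $\pi$ and $\sigma$ be irreducible tempered representations of $G$ and $H$. Then
\[
    \Ext^k_H(\pi,\sigma)=0\qquad\text{for every }k\geq 1.
\]
\end{Thm}

Chen's proof, the only earlier one we know of, is an induction on L-parameters. It uses the local Langlands correspondence and Atobe's results on Jacquet modules \cite{Ato20} to place tempered representations in short exact sequences. These are analyzed case by case with Mackey theory and the Bernstein--Zelevinsky filtration, until the Ext spaces are seen to be periodic.

The purpose of this note is to give a direct proof which needs none of these tools. All we use about $\pi$ and $\sigma$ is admissibility and the decay of matrix coefficients. In fact we prove a more general result.

\begin{Thm}\label{T:Integrable}
Let $\bG$ be a linear algebraic group over $F$, $\bH$ a connected reductive subgroup, and $\Pi$ an admissible representation of $\bG$. Assume that
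\[
    \int_{\bH}|\langle hv,w\rangle|\,dh<\infty\qquad\text{for all }v\in\Pi,\ w\in\Pi^\vee.
\]
Then $\Ext^k_{\bH}(\Pi,\C)=0$ for every $k\geq1$.
\end{Thm}

Here is the idea. We cut the building of $\bH$ into cells $\alpha$, to each of which is attached a congruence subgroup of $\bG$ with averaging operator $e_\alpha$. The Ext spaces are computed from finite dimensional complexes spanned by symbols $[\beta_0,\dots,\beta_k;v]$, where $\beta_0\leq\dots\leq\beta_k$ are cells and $v\in e_{\beta_k}\Pi$. Write $\alpha\beta$ for the cell that one enters on starting from $\alpha$ towards $\beta$. Then
\[
    s[\beta_0,\dots,\beta_k;v]=\sum_\alpha(-1)^{\dim\alpha}\,[\alpha,\alpha\beta_0,\dots,\alpha\beta_k;e_\alpha v]
\]
is a contracting homotopy in positive degrees. The series converges because the matrix coefficients are integrable, and the homotopy identity comes down to the Euler characteristic of a polytope.

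\begin{Rmk}
\,
\begin{enumerate}
\item The analogue of Theorem \ref{T:Main} for general linear groups is due to Chan--Savin \cite{CS21}, and the triple product case to Cai--Fan \cite{CF23}. Both works treat generic representations. For the consequences of Theorem \ref{T:Main} for Euler--Poincar\'e characteristics, see \cite{Pra23}.

\item The coefficient system $\alpha\mapsto e_\alpha\Pi$ and the convexity property in Lemma \ref{L:Groups}(2) are modelled on Schneider--Stuhler \cite{SS97}. The alternating sum $\sum(-1)^{\dim\alpha}e_\alpha$, and the cancellation among its terms, appear in the work of Meyer--Solleveld \cite{MS10} and of Bezrukavnikov--Kazhdan--Varshavsky \cite{BKV16}. We have not seen the operator $s$ in the literature.

\item Convergent contractions on the building were used by Meyer \cite{Mey06} to compare Ext spaces over the Hecke and Schwartz algebras. He deduced that, for a semisimple group, there is no higher Ext between a discrete series and a tempered representation. For admissible representations this is the case $\bG=\bH\times\bH$ of Theorem \ref{T:Integrable}.
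\end{enumerate}
\end{Rmk}

Some conventions will be in force throughout. Algebraic groups over $F$ are denoted by the same letters as their groups of $F$-points. Representations of these $p$-adic groups are smooth and complex, Ext is taken in the smooth category, and $\Pi^\vee$ is the smooth dual of $\Pi$. We write $\varpi$ for a uniformizer of $F$, $q$ for the order of the residue field, and $|t|=q^{-\val t}$ with $\val\varpi=1$.

\section{Preparations for the proof}

This section concerns only the groups $\bH\subset\bG$ of Theorem \ref{T:Integrable}. We fix a closed embedding $\bG\subset\GL(X)$, where $X$ is a finite dimensional $F$-vector space. After adding a trivial summand, we may assume that $\bG$ fixes a non-zero vector of $X$.

\subsection{Norms and cells}
Let $\calB$ be the extended Bruhat--Tits building of $\bH$ (see \cite{Tit79}). It is contractible, and stabilizers of points are compact open subgroups of $\bH$. Each maximal split torus $S$ has an apartment, which is an affine space under $X_*(S)\otimes\R$ on which $S$ acts cocompactly. The apartments are permuted transitively by $\bH$. Any two facets lie in a common apartment, and the segment $[x,y]$ between two points does not depend on the apartment containing them.

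The extended building of $\GL(X)$ is the space of ultrametric norms on $X$ \cite{BT84}. By Landvogt's functoriality theorem \cite[Thm. 2.2.1]{Lan00}, it receives an $\bH$-equivariant toral map from $\calB$. Explicitly, there are norms $\|\cdot\|_x$ on $X$, for $x\in\calB$, with the following two properties.
\begin{itemize}
\item We have $\|h\xi\|_{hx}=\|\xi\|_x$ for $h\in\bH$ and $\xi\in X$.
\item Let $A$ be the apartment of a maximal split torus $S$. Then $X$ has a basis $(b_i)$ of eigenvectors of $S$, with characters $\chi_i$, such that
\[
    \Big\|\sum_i t_ib_i\Big\|_x=\max_i|t_i|\,q^{\ell_i(x)}\qquad(x\in A),
\]
where $\ell_i$ is an affine function on $A$ with linear part $\chi_i$ (up to a common sign, which depends on conventions).
\end{itemize}
In such a basis, the operator norm of $Y\in\End(X)$ is
\begin{equation}\label{E:Norm}
    \|Y\|_x=\max_{i,j}|Y_{ij}|\,q^{\ell_i(x)-\ell_j(x)}.
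\end{equation}

We put two points of $\calB$ in the same \emph{cell} if they lie in the same facet and define the same order $\{Y:\|Y\|_x\leq1\}$ in $\End(X)$. By (\ref{E:Norm}), an apartment $A$ is partitioned into cells by a locally finite arrangement of hyperplanes, namely the walls of $A$ and the hyperplanes $\ell_i-\ell_j=n$ for $n\in\Z$ and $\chi_i\neq\chi_j$. The $\chi_i$ generate $X^*(S)$ and one of them is trivial, so the cells are bounded. Thus they are relatively open convex polytopes. We write $\alpha\leq\beta$ if $\alpha$ is a face of $\beta$, that is, if $\alpha\subset\overline\beta$.

The group $\bH$ permutes the cells. There are finitely many orbits, because every orbit has a member meeting a fixed compact subset of $A$. The stabilizer of a cell is that of its barycenter, so it is compact and open.

\subsection{Projections}
Given cells $\alpha$ and $\beta$, choose $x\in\alpha$ and $y\in\beta$, and let $\alpha\beta$ be the cell containing the point $x+\epsilon(y-x)$ of $[x,y]$ for small $\epsilon>0$. This is the projection, or product, of Tits. Suppose that $f=0$ is a hyperplane of the arrangement in an apartment containing $\alpha$ and $\beta$. Then the sign of $f$ on $\alpha\beta$ is its sign on $\alpha$ if this is non-zero, and its sign on $\beta$ otherwise. Hence $\alpha\beta$ does not depend on $x$ and $y$, and $h(\alpha\beta)=(h\alpha)(h\beta)$ for $h\in\bH$.

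The relation $\beta\leq\beta'$ means that every such $f$ which is non-zero on $\beta$ has the same sign on $\beta'$. Comparing signs in an apartment containing $\alpha$ and $\beta'$, we find that
\begin{equation}\label{E:Rules}
    \alpha\leq\alpha\beta\leq\alpha\beta',\qquad(\alpha\beta)\beta'=\alpha\beta',\qquad\beta\beta'=\beta'\qquad\text{whenever }\beta\leq\beta'.
\end{equation}

The next lemma is a form of the Witt identity for hyperplane arrangements (see \cite[Ch. 7]{AM17}). A visibility argument of the same kind, also on a subdivided building, is used in \cite[Lem. 8.2.1]{Types}.

\begin{Lem}\label{L:Witt}
For any cells $\beta$ and $\gamma$,
\[
    \sum_{\alpha:\ \alpha\beta=\gamma}(-1)^{\dim\alpha}=\begin{cases}1&\text{if }\gamma=\beta;\\0&\text{otherwise.}\end{cases}
\]
\end{Lem}

\begin{proof}
Since $\beta\beta=\beta$, we may assume that the sum is not empty. Every $\alpha$ occurring in it is a face of $\gamma$, so we can work in one apartment containing $\beta$ and $\gamma$. Fix $y\in\beta$. As $x+\epsilon(y-x)\in\gamma$ for some $x\in\overline\gamma$ and $\epsilon>0$, the point $y$ lies in the affine span of $\gamma$. Inside this span, define $\gamma$ by affine inequalities $f_1>0,\dots,f_m>0$. For $x\in\overline\gamma$, the point $x+\epsilon(y-x)$ lies in $\gamma$ for small $\epsilon>0$ if and only if $x$ does not belong to
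\[
    Z=\bigcup_{j:\ f_j(y)\leq0}\{x\in\overline\gamma: f_j(x)=0\}.
\]
This is a union of closed faces, so our sum is the difference of Euler characteristics $\chi(\overline\gamma)-\chi(Z)=1-\chi(Z)$. If $\gamma=\beta$, then $Z$ is empty.

Suppose that $\gamma\neq\beta$, so that $y\notin\gamma$. Slide each $x\in\overline\gamma$ towards $y$ as far as possible within $\overline\gamma$. The fraction of $[x,y]$ travelled is the minimum of $1$ and the numbers $f_j(x)/(f_j(x)-f_j(y))$ for $f_j(y)<0$, so this is a continuous deformation. It ends in $Z$: either on a face $f_j=0$ with $f_j(y)<0$, or at $y\in\overline\gamma\setminus\gamma$. It also preserves $Z$, since a face $f_j=0$ is fixed if $f_j(y)<0$ and is mapped into itself if $f_j(y)=0$. Hence $Z$ is homotopy equivalent to $\overline\gamma$, and $\chi(Z)=1$.
\end{proof}

\subsection{Congruence subgroups}
For an integer $r\geq0$ and $x\in\calB$, put
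\[
    U_x=U_x^{(r)}=\{g\in\bG:\|g-1\|_x<q^{-r}\}.
\]
These are compact open subgroups of $\bG$ which shrink to $\{1\}$ as $r\to\infty$, and $U_{hx}=hU_xh^{-1}$ for $h\in\bH$. By (\ref{E:Norm}), an element $g\in\bG$ lies in $U_x$ if and only if
\begin{equation}\label{E:Entries}
    \val\,(g-1)_{ij}>r+\ell_i(x)-\ell_j(x)\qquad\text{for all }i,j.
\end{equation}
In particular $U_x$ depends only on the cell $\alpha$ of $x$, and we also denote it by $U_\alpha$. On any representation of $\bG$, let $e_\alpha$ be the operator of averaging over $U_\alpha$.

\begin{Lem}\label{L:Groups}
\,
\begin{enumerate}
\item If $\alpha\leq\beta$, then $U_\alpha\subset U_\beta$.
\item If $z\in[x,y]$, then $U_z\subset U_xU_y$.
\item If a vector $v$ is fixed by $U_\beta$, then $e_\alpha v=e_{\alpha\beta}v$ for every cell $\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) An inequality $n>\ell_i-\ell_j$ with $n\in\Z$ which holds on $\alpha$ also holds on $\beta$. Now use (\ref{E:Entries}).

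(2) Work in an apartment containing $x$ and $y$, with torus $S$, and put $m_i=\ell_i(y)-\ell_i(x)$. Let $g\in U_z$. The matrices $Y$ with $\|Y\|_z<q^{-r}$ form a lattice which is defined entry by entry, is closed under products, and consists of topologically nilpotent elements. So block Gaussian elimination gives $g=uu'$ in $\GL(X)$, where both factors satisfy (\ref{E:Entries}) at $z$, and
\[
    (u-1)_{ij}=0\ \text{ unless }m_i>m_j,\qquad(u'-1)_{ij}=0\ \text{ unless }m_i\leq m_j.
\]
Along the segment from $x$ to $y$, the function $\ell_i-\ell_j$ is increasing if $m_i>m_j$ and non-increasing otherwise. Hence $u$ satisfies (\ref{E:Entries}) at $x$, and $u'$ satisfies it at $y$.

It remains to check that $u\in\bG$. The $m_i$ are the values of the $\chi_i$ at a point of $X_*(S)\otimes\R$. Since the $\chi_i$ are rational linear forms, there is a cocharacter $\lambda$ of $S$ such that the $\langle\chi_i,\lambda\rangle$ are ordered exactly as the $m_i$. By Chevalley's theorem, $\bG$ is the stabilizer of a line $F\xi$ in an algebraic representation of $\GL(X)$. The vector $\xi$ has some weight $n$ under $\lambda$. Then $u^{-1}\xi-\xi$ has only weights $>n$, while $u'\xi$ has only weights $\leq n$. As $u'\xi=u^{-1}g\xi$ is a non-zero multiple of $u^{-1}\xi$, we get $u^{-1}\xi=\xi$. Thus $u\in\bG$.

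(3) By (1) and (2), we have $U_\alpha\subset U_{\alpha\beta}\subset U_\alpha U_\beta$. So $U_\alpha$ acts transitively on the finite set $U_{\alpha\beta}/(U_{\alpha\beta}\cap U_\beta)$. Both $e_\alpha v$ and $e_{\alpha\beta}v$ are therefore the average of $gv$ over this set.
\end{proof}

\section{Proof of the main theorem I: the integrable case}

In this section we prove Theorem \ref{T:Integrable}.

\subsection{Reduction to finite dimensional complexes}\label{SS:Complex}
Let $\calF_k$ be the set of chains of cells $\beta_0\leq\dots\leq\beta_k$, repetitions being allowed. It has finitely many $\bH$-orbits, with compact open stabilizers. Give $\C[\calF_\bullet]$ the usual differential, the alternating sum of the maps deleting one cell. This complex computes the homology of the barycentric subdivision of $\calB$, so it is a resolution of $\C$.

For any representation $\tau$ of $\bH$, the space
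\[
    P_k(\tau)=\C[\calF_k]\otimes\tau
\]
is a direct sum of representations $\ind_K^{\bH}(\tau|_K)$ with $K$ compact open. Hence $P_\bullet(\tau)$ is a projective resolution of $\tau$. In particular, $\Ext^k_{\bH}(\Pi,\C)$ is the linear dual of the $k$-th homology of the complex of coinvariants $P_\bullet(\Pi)_{\bH}$.

For $r\geq0$, let $P_k^{(r)}\subset P_k(\Pi)$ be spanned by the elements $(\beta_0,\dots,\beta_k)\otimes v$ with $v$ fixed by $U^{(r)}_{\beta_k}$. By Lemma \ref{L:Groups}(1), these spaces form an $\bH$-stable subcomplex, and $P_\bullet(\Pi)$ is the increasing union of the $P^{(r)}_\bullet$. Coinvariants and homology commute with direct limits. So it suffices to fix $r$ and show that
\[
    C_\bullet=\big(P_\bullet^{(r)}\big)_{\bH}
\]
is exact in positive degrees. Since $\Pi$ is admissible, each $C_k$ is \emph{finite dimensional}. We denote by $[\beta_0,\dots,\beta_k;v]$ the class of $(\beta_0,\dots,\beta_k)\otimes v$ in $C_k$.

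\subsection{Convergence}
The integrability assumption is used only in the following lemma.

\begin{Lem}\label{L:Convergence}
For every $v\in\Pi$ and $k\geq0$, the series
\[
    \sum_{(\beta_0,\dots,\beta_k)\in\calF_k}[\beta_0,\dots,\beta_k;e_{\beta_k}v]
\]
converges absolutely in $C_k$.
\end{Lem}

\begin{proof}
It is enough to apply a linear form $\phi$ on $C_k$ and to sum over the orbit of a single chain $(\beta_0,\dots,\beta_k)$, with stabilizer $K$ say. The linear form
\[
    w:v'\longmapsto\phi\big([\beta_0,\dots,\beta_k;e_{\beta_k}v']\big)
\]
on $\Pi$ is invariant under $U_{\beta_k}$, so $w\in\Pi^\vee$. For $h\in\bH$ we have
\[
    [h\beta_0,\dots,h\beta_k;e_{h\beta_k}v]=[\beta_0,\dots,\beta_k;e_{\beta_k}h^{-1}v].
\]
The sum of absolute values over the orbit is therefore
\[
    \sum_{h\in\bH/K}|\langle h^{-1}v,w\rangle|=\frac1{\vol(K)}\int_{\bH}|\langle hv,w\rangle|\,dh<\infty.\qedhere
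\]
\end{proof}

\subsection{The homotopy}
Define $s:C_k\to C_{k+1}$ by
\begin{equation}\label{E:Homotopy}
    s[\beta_0,\dots,\beta_k;v]=\sum_\alpha(-1)^{\dim\alpha}\,[\alpha,\alpha\beta_0,\dots,\alpha\beta_k;e_\alpha v],
\end{equation}
where $\alpha$ runs over all cells of $\calB$. Each term makes sense: the cells form a chain by (\ref{E:Rules}), and $e_\alpha v=e_{\alpha\beta_k}v$ by Lemma \ref{L:Groups}(3). Different cells $\alpha$ give different chains, so the series converges absolutely by Lemma \ref{L:Convergence}. Translating the $\beta_j$ and $v$ by an element of $\bH$ only permutes the terms. Thus $s$ is well defined on coinvariants.

Let $k\geq1$ and $c=[\beta_0,\dots,\beta_k;v]$. As the $C_k$ are finite dimensional, we may apply the differential $\partial$ to (\ref{E:Homotopy}) term by term. Deleting the cells $\alpha\beta_j$ contributes $-s\partial c$. What is left comes from deleting $\alpha$, and we obtain an absolutely convergent series
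\[
    (\partial s+s\partial)c=\sum_\alpha(-1)^{\dim\alpha}\,[\alpha\beta_0,\dots,\alpha\beta_k;e_\alpha v].
\]
Now group the terms according to $\gamma=\alpha\beta_0$. We have $\alpha\beta_j=\gamma\beta_j$ by (\ref{E:Rules}). Since $v$ is fixed by $U_{\beta_0}\subset U_{\beta_k}$, we also have $e_\alpha v=e_\gamma v$ by Lemma \ref{L:Groups}(3). Hence
\[
    (\partial s+s\partial)c=\sum_\gamma\Big(\sum_{\alpha:\ \alpha\beta_0=\gamma}(-1)^{\dim\alpha}\Big)[\gamma\beta_0,\dots,\gamma\beta_k;e_\gamma v].
\]
By Lemma \ref{L:Witt}, only $\gamma=\beta_0$ survives, with coefficient $1$. This term equals $c$, because $\beta_0\beta_j=\beta_j$ and $e_{\beta_0}v=v$. So $\partial s+s\partial$ is the identity of $C_k$ for every $k\geq1$, and Theorem \ref{T:Integrable} is proved.\qed

\section{Proof of the main theorem II: the tempered case}

We return to the setting of Theorem \ref{T:Main}. Let $G^\circ$ and $H^\circ$ be the identity components of $G$ and $H$, that is, the special orthogonal groups if $E=F$ and the groups themselves otherwise. We take
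\[
    \bG=G^\circ\times H^\circ,\qquad\bH=H^\circ\ \text{(embedded diagonally)},\qquad\Pi=\pi\boxtimes\sigma^\vee.
\]
The restrictions of $\pi$ to $G^\circ$ and of $\sigma^\vee$ to $H^\circ$ are finite sums of irreducible tempered representations. In particular $\Pi$ is admissible. The following lemma is due to Ichino--Ikeda \cite{II10} and Harris \cite{Har14}; we recall its short proof.

\begin{Lem}\label{L:Tempered}
The matrix coefficients of $\Pi$ are integrable over $H^\circ$.
\end{Lem}

\begin{proof}
Let $S$ be a maximal split torus of $H^\circ$, and fix a norm $|\cdot|$ on $X_*(S)\otimes\R$. For an algebraic representation $Y$ of $S$ over $F$ and $\lambda\in X_*(S)$, let $D_Y(\lambda)$ be the product of those absolute values of eigenvalues of $\lambda(\varpi)$ on $Y$ which exceed $1$, counted with multiplicity. Write $\mathfrak g$ and $\mathfrak h$ for the Lie algebras of $G$ and $H$.

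By the Cartan decomposition, there is a compact set $\Omega\subset H^\circ$ such that the sets $\Omega_\lambda=\Omega\,\lambda(\varpi)\,\Omega$, for $\lambda\in X_*(S)$, cover $H^\circ$. Let $f$ and $f'$ be matrix coefficients of $\pi$ and $\sigma^\vee$. The standard estimates for volumes and for tempered matrix coefficients \cite[I.1, II.1, III.2]{Wal03} say that, for some $d\geq0$ and uniformly in $\lambda$,
\begin{gather*}
    \vol(\Omega_\lambda)\ll D_{\mathfrak h}(\lambda),\\
    \sup_{\Omega_\lambda}|f|\ll D_{\mathfrak g}(\lambda)^{-1/2}(1+|\lambda|)^d,\qquad
    \sup_{\Omega_\lambda}|f'|\ll D_{\mathfrak h}(\lambda)^{-1/2}(1+|\lambda|)^d.
\end{gather*}
As a representation of $H$, the space $\mathfrak g$ is the sum of $\mathfrak h$, of $W$ and of a trivial representation. Hence $D_{\mathfrak g}=D_{\mathfrak h}D_W$. The weights of $S$ on $W$ are stable under negation and span $X^*(S)\otimes\R$, so $D_W(\lambda)\geq q^{\epsilon|\lambda|}$ for some $\epsilon>0$. Therefore
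\[
    \int_{H^\circ}|f(h)f'(h)|\,dh\ll\sum_{\lambda\in X_*(S)}q^{-\epsilon|\lambda|/2}(1+|\lambda|)^{2d}<\infty.
\]
Every matrix coefficient of $\Pi$ is a finite sum of such products $ff'$.
\end{proof}

We can now conclude. Since $\sigma$ is admissible, the resolutions of Section \ref{SS:Complex} satisfy
\[
    \Hom_{H^\circ}\big(P_\bullet(\pi),\sigma\big)=\Hom_{H^\circ}\big(P_\bullet(\pi)\otimes\sigma^\vee,\C\big)=\Hom_{H^\circ}\big(P_\bullet(\Pi),\C\big).
\]
Theorem \ref{T:Integrable} and Lemma \ref{L:Tempered} then give
\[
    \Ext^k_{H^\circ}(\pi,\sigma)\simeq\Ext^k_{H^\circ}(\Pi,\C)=0\qquad(k\geq1).
\]
Finally, $H^\circ$ has finite index in $H$, so $\sigma$ is a direct summand of $\Ind_{H^\circ}^H(\sigma|_{H^\circ})$. By Frobenius reciprocity, $\Ext^k_H(\pi,\sigma)$ is a direct summand of $\Ext^k_{H^\circ}(\pi,\sigma)$. Theorem \ref{T:Main} follows.\qed

\end{document}
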